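\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[The optimal curvature bound for Toda systems]
{The optimal curvature bound for critical Toda systems on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Toda functional of any rank, with any number of critical
parameters and with sign-changing weights, has a minimizer under a condition
of Ding-Jost-Li-Wang type. For constant weights we determine, in every genus
and for every simple Lie algebra of rank at least two, the best upper bound on
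the Gauss curvature that guarantees a minimizer.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sigma,g)$ be a closed Riemann surface of area $1$, genus $\gamma$ and
Gauss curvature $K$. For positive $h$, Ding-Jost-Li-Wang \cite{DJLW} showed
that the functional of the equation $-\Delta u=8\pi(he^u-1)$ attains its
infimum if $\Delta\log h+8\pi-2K>0$. The constant $8\pi$ is critical for the
Moser-Trudinger inequality, so minimizing sequences may concentrate. We study
the corresponding problem for systems.

Let $A=(a_{ij})$ be a real $N\times N$ matrix with $a_{ii}=2$ and $a_{ij}\le0$
for $i\ne j$. Assume that $(d_ia_{ij})$ is symmetric and positive definite for
some $d_i>0$. The Cartan matrix of any simple Lie algebra is an example. Let
$0<M_i\le4\pi$, and let $h_i\in C^2(\Sigma)$ be positive somewhere. The Toda
system
\begin{equation}
-\Delta v_i=M_i\Big(\frac{h_ie^{(Av)_i}}{\int_\Sigma h_ie^{(Av)_i}}-1\Big),
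\qquad 1\le i\le N,
\end{equation}
is the Euler-Lagrange system of
\begin{equation}
\Phi(v)=\frac12\sum_{i,j}d_ia_{ij}\int_\Sigma\nabla v_i\cdot\nabla v_j
-\sum_id_iM_i\log\int_\Sigma h_ie^{(Av)_i}
\end{equation}
on the space $\cH$ of maps $v\in H^{1,2}(\Sigma,\mathbb R^N)$ with mean zero.
We put $-\log s=+\infty$ for $s\le0$.

For $SU(N+1)$, Jost-Wang \cite{JW} identified $4\pi$ as the critical value of
each $M_i$. For $SU(3)$ with $h_i=1$ and $M_1=M_2=4\pi$, Li-Li \cite{LL}
obtained a minimizer when $\max K<2\pi$. Jost-Lin-Wang \cite{JLW} treated
$SU(3)$ with positive weights under condition \eqref{cond} below, and Sun-Zhu
\cite{SZ1,SZ2} allowed the weights to change sign. Recently Luo-Sun-Wang
\cite{LSW} used a flow to treat $SU(N+1)$ when exactly one $M_i$ equals $4\pi$.
These works leave two questions: what happens in higher rank when several
parameters are critical, and whether the curvature bound can be weakened or
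removed. We answer both.

\begin{mainthm}
{\rm(I)} Suppose that, for every $i$ with $M_i=4\pi$,
\begin{equation}\label{cond}
\Delta\log h_i+\sum_ja_{ij}M_j-2K>0\quad\text{on }\{h_i>0\}.
\end{equation}
Then $\Phi$ has a minimizer.

{\rm(II)} Let $A$ be the Cartan matrix of a simple Lie algebra of rank
$N\ge2$, let $h_i=1$ and $M_i=4\pi$ for all $i$, and set
$$\kappa=2\pi\min_i\sum_ja_{ij}\in\{2\pi,0,-2\pi\}.$$
The largest $k$ such that $\Phi$ has a minimizer on every surface of area $1$
and genus $\gamma$ with $\max K<k$ is
$$k=\max\{\kappa,\ 4\pi(1-\gamma)\}.$$
More precisely, a minimizer exists if $\max K<\kappa$, whereas:
\begin{itemize}
\item[(a)] if $4\pi(1-\gamma)<\kappa$, there is a surface of genus $\gamma$
with $\max K=\kappa$ on which $\Phi$ has no minimizer;
\item[(b)] if $\kappa\le0$, there are tori with $\max|K|$ arbitrarily small on
which $\Phi$ has no minimizer;
\item[(c)] if $\gamma=0$, then $\Phi$ has no minimizer for any metric.
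\end{itemize}
\end{mainthm}

The formula for $k$ follows from (I), (a), (b), (c) and the Gauss-Bonnet
inequality $\max K\ge4\pi(1-\gamma)$. For $SU(3)$ we have $\kappa=2\pi$. Thus
the constant of Li-Li is optimal in every positive genus, and their strict
inequality cannot be replaced by $K\le2\pi$. For $SU(N+1)$ with $N\ge3$ the
correct constant is $0$, and for the types $D_N$ ($N\ge4$), $E_N$, $F_4$,
$G_2$ it is $-2\pi$. We do not decide whether exactly flat tori carry
minimizers when $\kappa\le0$.

We work with the densities $e^{(Av)_i}$ and the logarithmic
Hardy-Littlewood-Sobolev inequality. This duality was used for systems by
Shafrir-Wolansky \cite{SW}, and for scalar extremals by Okikiolu \cite{O}. For
(I) we follow the scheme of \cite{DJLW,LL}: a lower bound in case of blow-up is
contradicted by test functions. Dualizing only the concentrating components
lets us treat all blow-up patterns at once. For (a), the leading term in the
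expansion of the test functions vanishes, and the next term is global. Such
terms are known to govern scalar problems on planar domains \cite{CCL} and on
flat tori with a singular source \cite{LW}. We construct surfaces with long
cylinders on which this term has a definite sign, and we use an entropy
stability estimate to show that concentration beats every smooth competitor.

\section{Review of known results}

A \emph{density} is a nonnegative $L^2$ function with integral one. We write
$\Ent(\rho)=\int\rho\log\rho$ and $\Ent(\rho|\rho')=\int\rho\log(\rho/\rho')$.
Jensen's inequality gives
\begin{equation}\label{jensen}
\int f\rho\le\Ent(\rho|\rho')+\log\int e^f\rho'.
\end{equation}
Let $G$ be the Green function of $\Sigma$, with $-\Delta G(\cdot,y)=\delta_y-1$
and mean zero. Put $G\rho=\int G(\cdot,y)\rho(y)$ and
$G(\rho,\rho')=\int\rho\,G\rho'$. This bilinear form is positive
semidefinite, and the kernel $G$ is bounded below.

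For a density on $\mathbb C$ with $\int\rho\log(1+|w|)<\infty$, set
$$\cD(\rho)=\Ent(\rho)+2\iint\log|w-w'|\,\rho(w)\rho(w')+1+\log\pi.$$
Carlen-Loss \cite{CL} and Beckner \cite{B} proved that $\cD\ge0$, with equality
exactly for the \emph{bubbles}
$$B(w)=B_{w_0,\lambda}(w)=\frac{\lambda^2}{\pi(\lambda^2+|w-w_0|^2)^2}.$$
On the round sphere of area $1$, $\cD$ becomes $\Ent(\rho)-4\pi G(\rho,\rho)$.
It is M\"obius invariant, and the bubbles are the M\"obius images of the area
measure. Hence $\cD(\rho)\le\Ent(\rho|B)$ for every bubble $B$. In particular,
the normalized restriction of $B$ to a set of mass $1-m$ has
$\cD\le-\log(1-m)$. We also record that
\begin{equation}\label{mom}
\begin{gathered}
\int\log|w-\xi|\,B=\tfrac12\log(|w_0-\xi|^2+\lambda^2),\\
\int wB=w_0,\qquad\int w^{-1}B=\frac{\overline{w_0}}{|w_0|^2+\lambda^2}.
\end{gathered}
\end{equation}

Gui-Moradifam \cite{GM} proved that on the round sphere of area $1$,
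\begin{equation}\label{gm}
\log\int e^u\le\frac1{32\pi}\int|\nabla u|^2+\int u
\end{equation}
whenever $e^udV$ has its center of mass at the origin. Carlen \cite{C} derived
$L^1$ stability for $\cD$ from \eqref{gm} by duality. The same idea gives an
entropy version.

\begin{lemma}\label{stab}
For every bounded density $\rho$ with compact support in $\mathbb C$ there is a
bubble $B$ with $\Ent(\rho|B)\le3\cD(\rho)$.
\end{lemma}

\begin{proof}
Pass to the sphere and let $u=8\pi G\rho$. M\"obius maps satisfy
$|\psi x-\psi y|^2=|\psi'(x)||\psi'(y)||x-y|^2$. So when $\rho$ is pushed
forward by $\psi$, so is $e^udV$, up to a constant factor. By Hersch's
balancing lemma we may assume that $e^udV$ has its center of mass at the
origin. Then \eqref{jensen} and \eqref{gm} give
$\Ent(\rho)\ge8\pi G(\rho,\rho)-2\pi G(\rho,\rho)$, that is,
$\Ent(\rho)\le3\cD(\rho)$. Now undo $\psi$.
\end{proof}

On $\Sigma$ put $\cE(\rho)=\Ent(\rho)-4\pi G(\rho,\rho)$. Take an isothermal
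chart centered at $p$, with $g=e^\varphi|dx|^2$ and $\varphi(0)=0$. The
function $H(x,y)=G(x,y)+\frac1{2\pi}\log|x-y|$ is smooth, and its Euclidean
Laplacian in $x$ is $e^{\varphi(x)}$. If $\rho$ is supported in the chart and
$\tilde\rho=\rho e^\varphi$, then
\begin{equation}\label{local}
\cE(\rho)=\cD(\tilde\rho)-1-\log\pi-\int\varphi\tilde\rho
-4\pi\iint H(x,y)\tilde\rho(x)\tilde\rho(y).
\end{equation}
We define $\cE(\delta_p)=-1-\log\pi-4\pi H(0,0)$. If $\rho=\sum m_a\rho_a$,
where the $\rho_a$ are densities carried by disjoint sets, then expanding gives
\begin{equation}\label{split}
\cE(\rho)=\sum_am_a\big(\cE(\rho_a)+\log m_a\big)
+2\pi\sum_{a,b}m_am_bG(\rho_a-\rho_b,\rho_a-\rho_b).
\end{equation}
The next lemma is essentially known, see \cite{O}.

\begin{lemma}\label{cc}
$\cE$ is bounded below. If $\cE(\rho^n)\le C$ and $G(\rho^n,\rho^n)\to\infty$,
then along a subsequence $\rho^n\rightharpoonup\delta_p$ for some $p$, and
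$\liminf\cE(\rho^n)\ge\cE(\delta_p)$.
\end{lemma}

\begin{proof}
For the first claim use \eqref{local}, \eqref{split} and a finite partition.
Suppose that a weak limit of $\rho^n$ charges two discs with disjoint closures.
Apply \eqref{split} to these discs and the rest of $\Sigma$. It bounds
$m_aG(\rho_a-\rho_1,\rho_a-\rho_1)$ for $a=2,3$. Since $G(\rho_1,\rho_2)$ is
bounded, so is $G(\rho_1,\rho_1)$, and hence $G(\rho^n,\rho^n)$. This is a
contradiction, so the limit is some $\delta_p$. Finally apply \eqref{split} to
a small disc around $p$ and its complement, use \eqref{local}, and shrink the
disc.
\end{proof}

\section{The lower bound}

Give $\cH$ the inner product
$\langle v,v'\rangle=\sum d_ia_{ij}\int\nabla v_i\cdot\nabla v_j'$. Let
$I\subset\{1,\dots,N\}$, and let $\rho_j$ ($j\in I$) be densities. Let
$Z\in\cH$ have the components $M_jG\rho_j$ for $j\in I$, and $0$ otherwise. Set
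\begin{align*}
F_I(\rho)&=\sum_{j\in I}d_jM_j\big(\cE(\rho_j)+(4\pi-M_j)G(\rho_j,\rho_j)\big)\\
&\quad+\frac12\sum_{j\ne l\in I}d_j|a_{jl}|M_jM_lG(\rho_j,\rho_l),\\
\Psi_I(Z,W)&=\frac12\|W\|^2-\sum_{k\notin I}d_kM_k\log\int h_ke^{(AW+AZ)_k}.
\end{align*}
Note that
\begin{equation}\label{Z}
\begin{gathered}
\langle Z,v\rangle=\sum_{j\in I}d_jM_j\int\rho_j(Av)_j,\\
F_I(\rho)=\sum_{j\in I}d_jM_j\Ent(\rho_j)-\frac12\|Z\|^2.
\end{gathered}
\end{equation}
If $\rho_j=e^{(Av)_j}/\int e^{(Av)_j}$, then
$\log\int e^{(Av)_j}=\int\rho_j(Av)_j-\Ent(\rho_j)$. Completing the square, we
obtain
\begin{equation}\label{dual}
\Phi(v)=F_I(\rho)-\sum_{j\in I}d_jM_j\log\int h_j\rho_j+\Psi_I(Z,v-Z).
\end{equation}

Suppose now that $M_j=4\pi$ for $j\in I$. We call points $p_j$ ($j\in I$)
\emph{admissible} if $h_j(p_j)>0$, and $p_j\ne p_l$ whenever $a_{jl}<0$. Other
points may coincide. Let $Z^0$ have the components $4\pi G(\cdot,p_j)$ for
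$j\in I$, and $0$ otherwise. Omitting the terms with $a_{jl}=0$, put
\begin{align*}
\Lambda(W)&=4\pi\sum_{j\in I}d_j\big(\cE(\delta_{p_j})-\log h_j(p_j)\big)\\
&\quad+8\pi^2\sum_{j\ne l\in I}d_j|a_{jl}|G(p_j,p_l)+\Psi_I(Z^0,W).
\end{align*}

\begin{proposition}\label{lower}
$\Phi$ is bounded below. If it has no minimizer, there are a nonempty set $I$
of indices with $M_j=4\pi$, admissible points $p_j$, and $W\in\cH$, such that
$\inf\Phi\ge\Lambda(W)$.
\end{proposition}

\begin{proof}
Use \eqref{dual} first with all indices. Every term on the right is bounded
below, and hence so is $\Phi$. Along a minimizing sequence $v^n$ every term is
therefore bounded. Thus $\cE(\rho_j^n)\le C$ and $\int h_j\rho_j^n\ge c>0$,
and $G(\rho_j^n,\rho_l^n)\le C$ if $a_{jl}<0$. Also
$G(\rho_j^n,\rho_j^n)\le C$ if $M_j<4\pi$, and $v_j^n-M_jG\rho_j^n$ is bounded
in $H^{1,2}$.

Pass to a subsequence along which $G(\rho_j^n,\rho_j^n)$ tends to infinity for
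$j\in I$ and is bounded for $j\notin I$. If $I$ is empty, then $v^n$ is
bounded. By the Moser-Trudinger inequality the exponential integrals converge
along a weakly convergent subsequence, so the weak limit is a minimizer.

Hence $I\ne\emptyset$. By Lemma \ref{cc},
$\rho_j^n\rightharpoonup\delta_{p_j}$ for $j\in I$. The above bounds and the
lower semicontinuity of $G$ show that the $p_j$ are admissible. Now use
\eqref{dual} with this $I$. The sequence $W^n=v^n-Z^n$ is bounded, and we may
assume $W^n\rightharpoonup W$. For $k\notin I$ the functions
$(AZ^n)_k=-4\pi\sum_{j\in I}|a_{kj}|G\rho_j^n$ are uniformly bounded above and
converge in $L^1$ to $(AZ^0)_k$. Moreover $e^{(AW^n)_k}\to e^{(AW)_k}$ in
$L^2$. So the integrals in $\Psi_I$ converge, and the claim follows from
Lemma \ref{cc} and lower semicontinuity.
\end{proof}

\section{Test functions}

Let $\Theta_j$ be the left side of \eqref{cond} at $p_j$, for the index $j$.

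\begin{proposition}\label{upper}
Let $p_j$ $(j\in I)$ be admissible, and let $W\in\cH\cap L^\infty$ satisfy
$\Lambda(W)<\infty$. Let $\epsilon_j>0$, and put
$t_j=\frac14\epsilon_j^2\log\epsilon_j^{-2}$. Then, as
$\epsilon=\max\epsilon_j\to0$,
$$\inf\Phi\le\Lambda(W)-4\pi\sum_{j\in I}d_j(\Theta_j+o(1))t_j+O(\epsilon^2).$$
\end{proposition}

\begin{proof}
Choose small isothermal discs $D_j$ centered at $p_j$ with $h_j>0$ on
$\overline{D_j}$. We take $D_j=D_l$ if $p_j=p_l$, and with disjoint closures
otherwise. Let $\tilde\rho_j$ be the normalized restriction of
$B_{0,\epsilon_j}$ to $D_j$. It is radial, and
$$\cD(\tilde\rho_j)=O(\epsilon_j^2),\qquad
\int|x|^2\tilde\rho_j=4t_j+O(\epsilon_j^2),\qquad
\int|x|^4\tilde\rho_j=O(\epsilon_j^2).$$
Hence $\int f\tilde\rho_j=f(0)+t_j\Delta f(0)+O(\epsilon_j^2)$ for smooth $f$.
For $f\in C^2$ the same holds with error $o(t_j)$. Since
$\Delta\varphi(0)=-2K(p_j)$, formula \eqref{local} gives
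\begin{equation}\label{e1}
\begin{split}
\cE(\rho_j)-\int\rho_j\log h_j={}&\cE(\delta_{p_j})-\log h_j(p_j)\\
&+t_j\big(2K-8\pi-\Delta\log h_j\big)(p_j)+o(t_j).
\end{split}
\end{equation}
By the mean value property of the logarithm,
\begin{equation}\label{e2}
G\rho_j=G(\cdot,p_j)+t_j-r_j+O(\epsilon_j^2),
\end{equation}
where $r_j$ vanishes outside $D_j$, and in $D_j$
$$0\le r_j(x)=\frac1{2\pi}\int\log^+\frac{|y|}{|x|}\,\tilde\rho_j(y)\,dy
\le\frac{1+C\epsilon^2}{4\pi}\log\Big(1+\frac{\epsilon^2}{|x|^2}\Big).$$
In particular, if $a_{jl}<0$, then
\begin{equation}\label{e3}
G(\rho_j,\rho_l)=G(p_j,p_l)+t_j+t_l+O(\epsilon^2).
\end{equation}

Let $k\notin I$. Near one of the points $p_j$ we have
$e^{(AZ^0)_k}\le C|x|^{2b}$, where $b$ is the sum of $|a_{kl}|$ over the
$l\in I$ with $p_l=p_j$. If $b>0$, then
$$\int_{D_j}|x|^{2b}\Big(\big(1+\epsilon^2|x|^{-2}\big)^{b(1+C\epsilon^2)}-1\Big)dx
=O(\epsilon^2).$$
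Thus the terms $r_j$ contribute only $O(\epsilon^2)$ to the integrals in
$\Psi_I$. Using $d_k|a_{kj}|=d_j|a_{jk}|$, we get from \eqref{e2}
\begin{equation}\label{e4}
\Psi_I(Z,W)=\Psi_I(Z^0,W)
+4\pi\sum_{j\in I}d_jt_j\sum_{k\notin I}|a_{jk}|M_k+O(\epsilon^2).
\end{equation}

Take $v=Z+W$ and $u=Av$. For $j\in I$, Jensen's inequality gives
$$\log\int_{D_j}h_je^{u_j}\ge X_j:=\int\rho_j(u_j+\log h_j-\log\rho_j).$$
Here $X_j=4\pi G(\rho_j,\rho_j)+O(1)=\log\epsilon_j^{-2}+O(1)$. Outside $D_j$
we have $u_j\le C$. Therefore
$\log\int_\Sigma h_je^{u_j}\ge X_j-C\epsilon_j^2$, whatever the sign of $h_j$.
By \eqref{Z},
$$\Phi(v)\le F_I(\rho)-4\pi\sum_{j\in I}d_j\int\rho_j\log h_j
+\Psi_I(Z,W)+O(\epsilon^2).$$
Insert \eqref{e1}, \eqref{e3} and \eqref{e4}. The coefficient of
$4\pi d_jt_j$ is
$$2K-8\pi-\Delta\log h_j+\sum_{l\ne j}|a_{jl}|M_l+o(1)=-\Theta_j+o(1).\qedhere$$
\end{proof}

\begin{proof}[Proof of part {\rm(I)}]
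Suppose there is no minimizer, and take $I$, $p_j$, $W$ from
Proposition \ref{lower}. Proposition \ref{upper} gives $\Lambda\ge\inf\Phi$ on
$\cH\cap L^\infty$. The set $\{\Lambda<\infty\}$ is open and $\Lambda$ is
continuous there, so this holds on all of $\cH$. Hence $W$ minimizes $\Lambda$,
and $\Lambda(W)=\inf\Phi$. The Euler-Lagrange equations give $\Delta W\in L^2$,
so $W$ is bounded.

Fix $j\in I$, and apply Proposition \ref{upper} with $\epsilon_j=\epsilon$ and
$\epsilon_l=\epsilon^2$ for $l\ne j$. We find $\Theta_j\le0$, contrary to
\eqref{cond}.
\end{proof}

Note that the proof needs \eqref{cond} at only one of the points $p_j$.

\section{The sphere and surfaces with long cylinders}

From now on we are in the setting of part (II). Put $s_j=\sum_la_{jl}$, and
number the indices so that $\kappa=2\pi s_1$. Let $F=F_{\{1,\dots,N\}}$. By
\eqref{dual}, $\Phi(v)\ge F(\rho)$ for the densities of $v$. By \eqref{jensen}
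and \eqref{Z}, $\Phi(Z)\le F(\rho)$ for arbitrary densities. So the densities
$\rho_j$ of a minimizer of $\Phi$, which are smooth and positive, minimize $F$.

Write $g=e^\varphi g_0$, and let $K_0$ be the curvature of $g_0$. Densities,
integrals, distances and $\Delta$ now refer to $g_0$. Fix a smooth density
$\nu$, and define $G_0$ by $-\Delta G_0(\cdot,y)=\delta_y-\nu$ and
$\int G_0(\cdot,y)\nu=0$. Then
$G(\rho,\rho')=G_0(\rho-e^\varphi,\rho'-e^\varphi)$, and the entropy with
respect to $g$ is $\Ent(\rho)-\int\varphi\rho$. Also
$Ke^\varphi=K_0-\frac12\Delta\varphi$. Freezing the other components, we see
that $\rho_j$ minimizes
\begin{equation}\label{Ej}
E_j(\rho)=\Ent(\rho)-4\pi G_0(\rho,\rho)+\int U_j\rho,
\end{equation}
where
$$U_j=G_0(\Omega_j+2K_0),\qquad
\Omega_j=(4\pi s_j-2K)e^\varphi+4\pi\sum_{l\ne j}|a_{jl}|\rho_l.$$
By Gauss-Bonnet, $\int\Omega_j=8\pi\gamma$.

\begin{proof}[Proof of {\rm(c)}]
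Let $g_0$ be round of area $1$, and let $\nu=1$. Then
$E_j=\cD+\int U_j\rho$, and concentrating bubbles show that
$\inf E_j=\min U_j$. So for any smooth positive minimizer of $F$, each $\rho_j$
is a bubble and each $U_j$ is constant, that is, $\Omega_j=0$. Replacing
$\rho_1$ by another bubble gives another minimizer of $F$. But this changes
$\Omega_j$ whenever $a_{j1}<0$, a contradiction.
\end{proof}

Now let $\gamma\ge1$. Let $X$ be a sphere with $2\gamma$ holes, with a fixed
metric that is a product near the boundary circles, each of length $2\pi$. For
$\gamma=1$ take a flat cylinder of length $1$. Join the circles in pairs by
$\gamma$ flat cylinders $[0,L]\times\mathbb R/2\pi\mathbb Z$, with coordinates
$(t,\theta)$. This gives $(\Sigma,g_0)$. We take $\nu$ fixed and supported in
$X$, and choose $\varphi$ as follows.

\medskip\noindent{\bf Case 1:} $m_0:=2\kappa+8\pi(\gamma-1)>0$.
Let $n$ be an integer, to be fixed later, and let $\mu=m_0/(2\gamma n)$. Let
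$\zeta\ge0$ be smooth, even and supported in $[-1,1]$, with $\int\zeta=1$. Let
$\omega$ be the sum of a fixed smooth nonnegative function of mass $m_0/2$
supported in $X$ and, on each cylinder, the $n$ \emph{rings}
$$\frac\mu{2\pi}\,\zeta(t-t_k)(1-\cos\theta),\qquad
t_k=\frac{kL}{n+1},\quad1\le k\le n.$$
Then $\int(\omega+2K_0)=2\kappa<8\pi$. By the Moser-Trudinger inequality (or
Jensen's inequality if $\kappa\le0$), the functional
$$\frac12\int|\nabla\varphi|^2+\int(\omega+2K_0)\varphi-2\kappa\log\int e^\varphi$$
has a smooth minimizer with $\int e^\varphi=1$. Its equation says that
$(2\kappa-2K)e^\varphi=\omega$. Hence $g$ has area $1$ and $\max K=\kappa$.

\medskip\noindent{\bf Case 2:} $\gamma=1$ and $\kappa\le0$.
Here $g_0$ is flat. We put $\omega=0$ and
$$e^\varphi=\frac{1+L^{-2}\cos\theta}{2\pi(L+1)}.$$
Then $g$ has area $1$ and $|K|\le C/L$.

\medskip
To prove (a) and (b), we assume that $\Phi$ has a minimizer for a sequence
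$L\to\infty$, and derive a contradiction. In this section the constants $C,c>0$
are independent of $L$ and $n$, provided that $L$ is large in terms of $n$.
Observe that $\Omega_j-4\pi\sum_{l\ne j}|a_{jl}|\rho_l$ is at least $\omega$ in
Case 1 and at least $-C/L$ in Case 2. In particular $\int|\Omega_j|\le C$.

Let $k(x,y)=\log^+(1/\dist(x,y))$, and define $k\rho$ and $k(\rho,\rho')$ as
for $G$. If $x,y$ lie on the same cylinder, at heights $t\le t'$, put
$\Gamma(x,y)=\Gamma(y,x)=2t(1-t'/L)$. Otherwise put $\Gamma(x,y)=0$. The
function $\Gamma$ is uniformly Lipschitz. Set
$$\cR(x,y)=\Gamma(x,x)+\Gamma(y,y)-2\Gamma(x,y).$$
On one cylinder $\cR=2|t-t'|(1-|t-t'|/L)$. In general $\cR\ge0$ and
$\cR\ge\dist-C$.

\begin{lemma}\label{green}
$4\pi G_0=\Gamma+2k+O(1)$.
\end{lemma}

\begin{proof}
Suppose that $-\Delta f$ is a measure of mass zero and bounded total
variation, carried by a connected region of bounded size. Then
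$f-\frac1{2\pi}k(-\Delta f)$ has bounded oscillation, uniformly in $L$. Indeed,
subtracting a cut-off logarithmic potential leaves a bounded right side of mean
zero. The Poincar\'e inequality on a neighborhood of the region bounds the
Dirichlet energy. Elliptic estimates then bound the oscillation there, and the
maximum principle bounds it elsewhere.

If $y\in X$, apply this to $\delta_y-\nu$. If $y$ lies on a cylinder at height
$t'$, then $-\Delta\big(G_0(\cdot,y)-\frac1{4\pi}\Gamma(\cdot,y)\big)$ is a sum
of two such measures. The first is $\delta_y$ minus the uniform probability
measure on the circle $t=t'$. The second is a probability measure uniform on
each end circle, minus $\nu$. The normalization of $G_0$ fixes the additive
constant.
\end{proof}

Define
$$P_j(x)=-\Gamma(x,x)+\frac1{4\pi}\int\Gamma(x,y)\Omega_j(y).$$
This function is uniformly Lipschitz and vanishes on $X$. On each cylinder it
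depends only on $t$, and
\begin{equation}\label{P}
P_j''=\frac4L-\frac1{2\pi}\int_0^{2\pi}\Omega_j\,d\theta.
\end{equation}
By Lemma \ref{green},
\begin{equation}\label{U}
U_j(x)=P_j(x)+\Gamma(x,x)+\frac1{2\pi}k\Omega_j(x)+O(1).
\end{equation}

\begin{lemma}\label{decay}
There are points $x_j$ with
\begin{equation}\label{tight}
\int\dist(x,x_j)\rho_j\le C,\qquad P_j(x_j)\le\min P_j+C.
\end{equation}
Moreover, with $q_j=k(\rho_j,\rho_j)\ge0$, we have for $\dist(x,x_j)\ge C$
\begin{equation}\label{point}
\rho_j(x)\le C\exp\Big(-\cR(x,x_j)-2q_j-2\sum_{l\ne j}|a_{jl}|\,k\rho_l(x)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Testing with the uniform density on a unit ball gives
$E_j(\rho_j)\le\min P_j+C$. Cut $\Sigma$ into cells $Q$ of bounded diameter,
lying in isothermal charts with uniform bounds, so that a ball of radius $r$
meets at most $C(1+r)$ cells. Pick $x_Q\in Q$, and write
$\rho_j=\sum m_Q\rho_Q$. By $\cD\ge0$, Lemma \ref{green} and \eqref{U},
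\begin{gather*}
E_j(\rho_Q)\ge P_j(x_Q)-C,\\
4\pi G_0(\rho_Q-\rho_{Q'},\rho_Q-\rho_{Q'})\ge\dist(x_Q,x_{Q'})-C.
\end{gather*}
(For nearby cells the second inequality follows from positivity.) Choose $x_j$
among the $x_Q$ so as to minimize $T=\sum m_Q\dist(x_Q,x_j)$. The identity
\eqref{split} also holds for $E_j$ and $G_0$, and it gives
$$\sum m_Q\big(P_j(x_Q)-\min P_j\big)+\frac T2\le C-\sum m_Q\log m_Q.$$
By Jensen's inequality,
$$-\sum m_Q\log m_Q\le\frac T4+\log\sum_Qe^{-\dist(x_Q,x_j)/4}\le\frac T4+C.$$
Since $P_j$ is Lipschitz, \eqref{tight} follows.

The Euler-Lagrange equation of \eqref{Ej}, with its constant found by
integrating against $\rho_j$, is
$$\log\rho_j=8\pi G_0\rho_j-U_j+E_j(\rho_j)-4\pi G_0(\rho_j,\rho_j).$$
By Lemma \ref{green}, \eqref{U} and \eqref{tight}, it implies
$$\log\rho_j\le C-\cR(\cdot,x_j)-2q_j-2\sum_{l\ne j}|a_{jl}|\,k\rho_l+4k\rho_j.$$
If $\dist(x,x_j)\ge C$, then $\rho_j$ has mass at most $1/5$ within distance
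$2$ of $x$. As in Brezis-Merle \cite{BM}, Jensen's inequality then bounds the
integral of $e^{8k\rho_j}$ over the unit ball around $x$. So $\rho_j$ is
bounded in $L^2$ on this ball, and $k\rho_j(x)\le C$. This proves
\eqref{point}.
\end{proof}

In Case 2 any band of width $1$ can serve as $X$. By \eqref{tight}, the $x_j$
do not depend on this choice, up to a bounded distance. We take $X$ opposite to
$x_1$.

\begin{lemma}\label{place}
There is $c_0\in(0,\frac1{10})$, independent of $n$, such that $x_1$ has
distance at least $4c_0L$ from $X$ and from every $x_j$ with $a_{1j}<0$. In
Case 1, the distance $\ell$ from $x_1$ to the nearest circle $t=t_k$ satisfies
$c(n)L\le\ell\le L/n$ for some $c(n)>0$.
\end{lemma}

\begin{proof}
In Case 1, some cylinder carries $\Omega_1$-mass at most $8\pi-m_0/(2\gamma)$.
On it $P_1'(L)-P_1'(0)\ge c$ and $P_1''\le4/L$ by \eqref{P}. Since $P_1$
vanishes at both ends, $\min P_1\le-cL$. By \eqref{tight} and the Lipschitz
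bound, $\dist(x_1,X)\ge cL$. In Case 2 this holds by the choice of $X$.

Measure $t$ from $x_1$, and put
$$\sigma=4\pi\sum_{j\ne1}|a_{1j}|\rho_j.$$
For $0<r\le cL$, \eqref{tight} gives $P_1(r)+P_1(-r)-2P_1(0)\ge-C$. By
\eqref{P},
$$\int(r-|t|)_+(\omega+\sigma)\le Cr^2/L+C.$$
So $\omega+\sigma$ has mass at most $C(r/L+1/r)$ in $|t|\le r/2$. Now $\sigma$
has mass at least $2\pi$ within a bounded distance of each $x_j$ with
$a_{1j}<0$, and each ring has mass $\mu$. Taking $r/L$ to be a small constant,
and then a small multiple of $\mu$, proves the lower bounds. The upper bound on
$\ell$ is the spacing of the rings.
\end{proof}

\section{The lower bound on a long cylinder}

We show that $\rho_1$ has more energy than a point mass. Fix $n>10/c_0$;
constants may now depend on $n$. In Case 2 put $\ell=c_0L/10$. Let
$\varepsilon=e^{-c_0L/2}$, so that $\varepsilon\le e^{-5\ell}$ in both cases.
We use the coordinates $z=t+i\theta$ and $w=e^z$, with $t=0$ at $x_1$. We move
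densities between the cylinder and the $w$-plane as measures. Then
$$\cD(\rho)=\Ent(\rho)+2\iint\log\Big|2\sinh\frac{z-z'}2\Big|\rho(z)\rho(z')
+1+\log\pi,$$
where the entropy is taken on the cylinder.

\medskip\noindent{\bf Step 1: expansion of $E_1$.}
On $Y=\{|t|\le2c_0L\}$, Lemmas \ref{decay} and \ref{place} give
\begin{equation}\label{sigma}
\sigma\le Ce^{-2c_0L}e^{-2k\rho_1}.
\end{equation}
A harmonic function of size $O(L)$ on $Y$ is affine in $t$ on $|t|\le c_0L$,
up to an error $O(\varepsilon)$ in every $C^m$ norm. This follows from its
Fourier expansion in $\theta$. Applying this in each variable, we get for
$|t|,|t'|\le c_0L$
$$4\pi G_0(z,z')=-2\log\Big|2\sinh\frac{z-z'}2\Big|+\beta(t,t')+r(z,z').$$
Here $\beta$ is affine in each variable, and $r$ is symmetric, harmonic in each
variable, and $O(\varepsilon)$ together with its derivatives.

On $Y$ we have $\Delta U_1=-\Omega_1$ and $U_1=O(L)$. Subtract an explicit
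potential of $\Omega_1-\sigma$ and the potential of $\sigma1_Y$ on the infinite
cylinder. The remainder is harmonic. Hence, for $|t|\le\ell-2$,
$$U_1=\text{affine}(t)+V_0+V_1,\qquad
\|V_1\|_{C^1}\le C\varepsilon,\qquad\Delta V_1=-\sigma,$$
with $V_0$ as follows. In Case 1, $\Omega_1-\sigma=\omega$. Away from its
support, a ring has the potential
$$-\frac\mu{4\pi}|t-t_k|
-\frac\mu{4\pi}\Big(\int\zeta\cosh\Big)e^{-|t-t_k|}\cos\theta.$$
Therefore
$$V_0=-(ae^t+be^{-t})\cos\theta,\qquad a,b\ge0,\qquad
\eta:=a+b\asymp e^{-\ell}.$$
In Case 2, $\Omega_1-\sigma=4\pi s_1e^\varphi+\Delta\varphi$. With
$\eta:=L^{-2}$ we get
$$V_0=-\frac{s_1t^2}{L+1}+\psi(\theta),\qquad
\psi=-\log(1+\eta\cos\theta)+\frac{2s_1\eta\cos\theta}{L+1}.$$
Thus $\psi$ is even and $\psi=-\eta\cos\theta+o(\eta)$ in $C^2$. In both cases
$\varepsilon=o(\eta)$ and $\eta L\to0$.

\medskip\noindent{\bf Step 2: comparison with a point mass.}
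Let $\cZ=\{|t|\le3\ell/4\}$, and let $m$ be the mass of $\rho_1$ outside $\cZ$.
There $\cR(\cdot,x_1)\ge5\ell/4$, so \eqref{point} gives
\begin{equation}\label{m}
m\le CLe^{-5\ell/4}e^{-2q_1}=o(\eta)e^{-2q_1}.
\end{equation}
Let $\rho=\rho_11_\cZ/(1-m)$. By the Euler-Lagrange equation of $\rho_1$,
$$E_1(\rho)-E_1(\rho_1)=\Ent(\rho|\rho_1)-4\pi G_0(\rho-\rho_1,\rho-\rho_1)\le2m.$$
By \eqref{tight}, $\int|t|\rho\le C$. After a bounded shift of $t$, which does
not affect Step 1, we may assume that $\int t\rho=0$.

Let $p=(0,\theta_p)$ be a minimum point, on the circle $t=0$, of
$$U_1(z)-\int r(z,z')\rho(z')-\tfrac12r(z,z).$$
By Step 1, $\theta_p=O(\varepsilon/\eta)$. The function
$$V(z)=U_1(z)-\int r(z,z')\rho(z')-r(z,p)$$
satisfies $\partial_\theta V(p)=0$. Compare $\rho_1$ with truncated bubbles
concentrating at $p$, for which $\cD\to0$. We obtain
$$E_1(\rho_1)\le-1-\log\pi-\beta(0,0)+U_1(p)-r(p,p).$$
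Since $\int t\rho=0$, we have $\iint\beta\rho\rho=\beta(0,0)$. Consequently
$$\cD(\rho)+\int(V-V(p))\rho\le2m.$$

Rotate the cylinder so that $p$ is the point $z=0$, that is, $w=1$. In Case 1,
expand $\cos(\theta+\theta_p)$ and absorb the factor $\cos\theta_p$ into $a$
and $b$. The part of $V_0$ containing $\sin\theta_p$ is harmonic and of size
$O(\varepsilon e^{|t|})$. In Case 2, use $s_1\le0$,
$\psi'(\theta_p)=O(\varepsilon)$ and
$$\psi(\theta+\theta_p)-\psi(\theta_p)\ge
\psi'(\theta_p)\sin\theta+\tfrac\eta2(1-\cos\theta).$$
Multiples of $t$ may be added to the integrand freely. We conclude that
\begin{equation}\label{key}
\cD(\rho)+\int f\rho\le2m,\qquad f=(f_0+f_1)1_\cZ,
\end{equation}
where
$$f_0=\begin{cases}
a(1+t-\re w)+b(1-t-\re w^{-1})&\text{in Case 1},\\
\frac\eta2(1-\cos\theta)&\text{in Case 2},
\end{cases}$$
and $f_1$ satisfies on $\cZ$
\begin{equation}\label{f1}
f_1(p)=0,\quad\nabla f_1(p)=0,\quad|f_1|\le C\varepsilon e^{|t|},\quad
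|\Delta f_1|\le\sigma+C\varepsilon|\theta|.
\end{equation}
In particular $\sup|f|\to0$, and hence $\cD:=\cD(\rho)\to0$.

\medskip\noindent{\bf Step 3: the nearby bubble.}
By Lemma \ref{stab} there is $B=B_{w_0,\lambda}$ with $\Ent(\rho|B)\le3\cD$.
Put
$$\tau=\int tB=\tfrac12\log(|w_0|^2+\lambda^2),\qquad
\delta^2=\lambda^2+|w_0-1|^2.$$
By scaling and inversion, $\int e^{|t-\tau|}B\le C$. So \eqref{jensen}, applied
to $s(t-\tau)$, gives $-s\tau\le3\cD+Cs^2$ for $|s|\le\frac12$. Therefore
\begin{equation}\label{tau}
\tau^2\le C\cD\to0.
\end{equation}
Let $D=\{|w-1|<\frac12\}$. From \eqref{tau} and the formula for $B$ we obtain
\begin{equation}\label{tails}
\begin{gathered}
B\le C\lambda^2e^{-2|t|}\quad\text{on the cylinder, for }|t|\ge1,\\
\int_{D^c}B+\int_D|w-1|^3B\le C\delta^2.
\end{gathered}
\end{equation}

We claim that
\begin{equation}\label{q}
e^{-2q_1}\le C\lambda^2.
\end{equation}
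Indeed, \eqref{jensen} gives $\int\log(1+|w-w_0|/\lambda)\rho\le C$, so that
$\iint\log|w-w'|\rho\rho\le\log\lambda+C$. Also
$k(z,z')\ge-\log|w-w'|-C(1+|t|+|t'|)$. Hence
$k(\rho,\rho)\ge-\log\lambda-C$. Finally
$k(\rho,\rho)\le(1-m)^{-2}q_1\le q_1+C$ by \eqref{m}. This proves \eqref{q}.

By Pinsker's inequality $\|\rho-B\|_{L^1}\to0$. Thus $\rho_1$ has mass at least
$\frac14$ in $\{|w-w_0|<\lambda\}$, and on $D$
$$k\rho_1\ge-\tfrac14\log(\delta+|w-1|)-C.$$
With \eqref{sigma} and \eqref{f1} this yields
\begin{equation}\label{lap}
|\Delta f_1|\le C\varepsilon(\delta+|w-1|)^{1/2}\quad\text{on }D.
\end{equation}

\medskip\noindent{\bf Step 4: integration against the bubble.}
We first show that
\begin{equation}\label{i0}
\int f_0B\ge c\eta\delta^2-C\eta\tau^2.
\end{equation}
In Case 1, use \eqref{mom} and $2\re w_0=1+e^{2\tau}-\delta^2$ to get
$$\int f_0B=\frac a2\big(\delta^2+1+2\tau-e^{2\tau}\big)
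+\frac b2\big(e^{-2\tau}\delta^2+1-2\tau-e^{-2\tau}\big),$$
which implies \eqref{i0}. In Case 2, on the disc $|w-w_0|<\lambda$ we have
$B\ge c\lambda^{-2}$ and $1-\cos\theta\ge c\dist(w,\mathbb R_+)^2$. Hence
$\int f_0B\ge c\eta(\lambda^2+\dist(w_0,\mathbb R_+)^2)$. Since
$\delta\le C(\lambda+\dist(w_0,\mathbb R_+)+|\tau|)$, we again get \eqref{i0}.
By \eqref{tails}, restricting the integral in \eqref{i0} to $\cZ$ changes it by
only $o(\eta)\lambda^2$.

Next we show that
\begin{equation}\label{i1}
\int_\cZ f_1B=O(\varepsilon\delta^2).
\end{equation}
This follows from \eqref{f1} if $\delta\ge\frac18$, so let $\delta<\frac18$.
In the $w$-plane put
$$\mathcal N(w)=\frac1{2\pi}\int_D\Big(\log\frac{|w-\xi|}{|1-\xi|}
-\re\frac{w-1}{1-\xi}\Big)\Delta f_1(\xi)\,d\xi.$$
By \eqref{mom}, $\int\mathcal NB$ is the same integral with the kernel replaced
by
$$\frac12\log\frac{|w_0-\xi|^2+\lambda^2}{|1-\xi|^2}-\re\frac{w_0-1}{1-\xi}.$$
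This kernel is $O(\delta^2|1-\xi|^{-2})$ for $|1-\xi|>2\delta$. Its absolute
value has integral $O(\delta^2)$ over $|1-\xi|\le2\delta$. So \eqref{lap} gives
$\int\mathcal NB=O(\varepsilon\delta^2)$.

The function $f_1-\mathcal N$ is harmonic and $O(\varepsilon)$ on $D$, and it
vanishes at $w=1$ together with its gradient. By the mean value property, its
integral against $B$ over $|w-w_0|<\frac14$ is $O(\varepsilon\delta^2)$.
Outside this disc, $f_11_\cZ$ and $\mathcal N$ are $O(\varepsilon e^{|t|})$, and
they contribute $O(\varepsilon\lambda^2)$. This proves \eqref{i1}.

Finally, \eqref{f1} and the $C^{1,1/2}$ estimate for the Laplacian give
$|f|\le C\eta|w-1|^{3/2}$ on $D$, while $|f|\le C\eta e^{|t|}$ on $\cZ$. By
\eqref{tails},
\begin{equation}\label{i2}
\int f^2B\le C\eta^2L\delta^2=o(\eta)\delta^2.
\end{equation}

\medskip\noindent{\bf Step 5: conclusion.}
Apply \eqref{jensen} to $-6f$, and use $e^x\le1+x+x^2$ for $|x|\le1$. We get
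$$\frac\cD2+\int f\rho\ge\int fB-6\int f^2B.$$
Combining this with \eqref{key}, \eqref{tau}, \eqref{i0}, \eqref{i1} and
\eqref{i2}, we have for large $L$
$$2m\ge\Big(\frac12-C\eta\Big)\cD+(c-o(1))\eta\delta^2\ge\frac c2\eta\lambda^2.$$
But \eqref{m} and \eqref{q} give $m=o(\eta)\lambda^2$. Since $\lambda>0$, this
is a contradiction. Hence, in both cases, $\Phi$ has no minimizer when $L$ is
large. This proves (a) and (b), and the Main Theorem follows. \qed

\end{document}
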